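\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\renewcommand{\vec}{\mathbf}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\sg}{{\boldsymbol{\sigma}_3}}
\newcommand{\so}{{\boldsymbol{\sigma}_1}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bLam}{\boldsymbol{\Lambda}}
\newcommand{\gf}{\mathfrak g}
\newcommand{\cf}{\mathfrak c}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\OO}{\mathrm O}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\title{A Short Proof of Strong Asymptotics for Non-Analytic\\ Jacobi-Like Weights on Several Intervals}
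\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Trogdon's asymptotic formulae for polynomials orthogonal on several intervals with respect to smooth perturbations of Jacobi-like weights. A non-analytic extension of the weight is inserted directly into the Bessel parametrix, and one application of the Cauchy--Pompeiu formula bounds the error. No contour is deformed and no integral equation is solved. For $C^{1,1}$ perturbations and arbitrary exponents the error is $\OO(1/n)$, uniformly in the plane. The same argument treats Chebyshev-like weights and point masses, and it proves the rate that Trogdon observed numerically for recurrence coefficients.
\end{abstract}

\section{Introduction}

Let $E=\bigcup_{j=1}^{g+1}[a_j,b_j]$, where $a_1<b_1<\dots<a_{g+1}<b_{g+1}$, and let
\begin{equation}\label{eq:mu}
 \mu(\mathrm dx)=\rho(x)\dd x+\sum_{l=1}^P r_l\delta_{c_l},\qquad
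 \rho(x)=h_j(x)(b_j-x)^{\alpha_j}(x-a_j)^{\beta_j}\quad\text{on }(a_j,b_j),
\end{equation}
with $\rho=0$ off $E$. Here $\alpha_j,\beta_j>-1$, each $h_j$ is positive on $[a_j,b_j]$, $r_l>0$, and the $c_l$ are distinct points of $\mathbb R\setminus E$. Our subject is the size of the error in the strong asymptotics of the monic orthogonal polynomials $\pi_n$ when the $h_j$ have only a few derivatives.

The leading behavior on a system of intervals goes back to Widom \cite{Widom}. For analytic weights, the Riemann--Hilbert (RH) formulation \cite{FIK} and the steepest descent method \cite{DZ,DKMVZ} give an error $\OO(1/n)$; see \cite{KMVV} for one interval and \cite{Lahiry} for a recent treatment of several. McLaughlin and Miller \cite{MM1,MM2} replaced analytic continuation by extensions with a small $\dbar$ derivative. Their method was applied to Jacobi-like weights on one arc in \cite{BY}, and to Chebyshev-like weights, those with exponents $\pm1/2$, on one interval in \cite{Yattselev}.

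The general measure \eqref{eq:mu} was treated by Trogdon \cite{T}. Put $\nu_*=\max_j\max\{|\alpha_j|,|\beta_j|\}$. His main result, \cite[Theorem 2.6]{T}, assumes $h_j\in C^{k,1}$ with $k\ge1$ and $k>2\nu_*-1/2$. Away from certain contours, it gives the error
\begin{equation}\label{eq:old}
 \OO\bigl(n^{-k+\gamma}+n^{2(2\nu_*-k)-1+\gamma}+n^{-1}\delta^{-1}+\delta^k\bigr),\qquad \gamma>0,\quad n^{-1}\ll\delta\ll1,
\end{equation}
which is at best $\OO(n^{-k/(k+1)})$. We know of no other proof of this theorem. Its difficulty lies at the endpoints. The Bessel parametrix there is built from a Taylor polynomial of $1/h_j$, so it is analytic but has the wrong jump. The repair takes angular cut-offs, a second deformation on the scale $\delta$, a second Szeg\H o function and an $L^p$ estimate in three zones. One then solves a $\dbar$ problem and a small-norm RH problem.

We make the opposite choice: our parametrix has exactly the right jump but is not analytic. Its $\dbar$ derivative is a commutator, and its relative size is $\OO(1/n)$ pointwise. Since the orthogonal polynomials already exist, nothing has to be solved. The Cauchy--Pompeiu formula bounds the error by a small quantity plus a small multiple of the error itself. This gives Theorem~\ref{t:jacobi}: the error is $\OO(1/n)$ in the whole plane, for $h_j\in C^{1,1}$ and all $\alpha_j,\beta_j>-1$. Corollary~\ref{c:T} restates this with the parametrices of \cite{T}, and Theorem~\ref{t:cheb} contains the Chebyshev-like results of that paper.

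Several ingredients are borrowed. The Bessel matrix is a variant of the one in \cite{KMVV}. The extension in Section~\ref{s:jacobi} is from \cite{MM1}, and the one in Section~\ref{s:cheb} is Trogdon's form of a construction in \cite{Yattselev}. Gluing by a partition of unity is the standard solution of the Cousin problem \cite[Section 1.4]{Hormander}, and smooth cut-offs play a related role for planar orthogonal polynomials \cite{Hedenmalm}. Estimating the error through an a priori bound on the known solution is close in spirit to \cite{Piorkowski}. We use the classical global parametrix and standard Bessel identities, which are stated in Appendices~\ref{a:global} and~\ref{a:bessel}. No lemma of \cite{T} is used.

Section~\ref{s:jacobi} proves the main theorem. Section~\ref{s:ext} treats Chebyshev-like exponents and point masses, and Section~\ref{s:rec} treats recurrence coefficients. Appendix~\ref{a:T} translates our formula into that of \cite{T}.

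Throughout, $z=x+\ii y$, $\dbar=\frac12(\partial_x+\ii\partial_y)$, and $\|\cdot\|$ is the Euclidean or operator norm. Superscripts $\pm$ denote boundary values from above and below. The Pauli matrices are $\so=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\sg=\diag(1,-1)$. Positive constants $C,c$ do not depend on $n$ or $z$. An \emph{endpoint} is one of the $a_j,b_j$, and $E^\circ$ is $E$ without its endpoints.

\subsection{The Fokas--Its--Kitaev matrix}

Following \cite{FIK}, set
\[
 \vec Y_n(z)=\mat{\vec p(z)&\displaystyle\frac1{2\pi\ii}\int\frac{\vec p(t)}{t-z}\,\mu(\mathrm dt)},\qquad
 \vec p=\mat{\pi_n\\-2\pi\ii\,\|\pi_{n-1}\|_{L^2(\mu)}^{-2}\,\pi_{n-1}}.
\]
This matrix is analytic off the support of $\mu$. Orthogonality and the Plemelj formula give
\begin{equation}\label{eq:Y}
 \vec Y_n^+=\vec Y_n^-\mat{1&\rho\\0&1}\quad\text{on }E^\circ,\qquad
 \vec Y_n(z)=\bigl(\vec I+\OO(1/z)\bigr)z^{n\sg},\quad z\to\infty.
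\end{equation}
Our $h_j$ are always H\"older continuous, so the boundary values are continuous on $E^\circ$. At an endpoint $e$ with exponent $\nu$, the second column is $\OO(1+|z-e|^\nu)$ if $\nu\neq0$ and $\OO(|\log|z-e||)$ if $\nu=0$ \cite[Section 8]{Gakhov}. In particular it is square integrable near $e$ with respect to area. We take $P=0$ until Section~\ref{s:mass}.

\section{Gluing local models}\label{s:jacobi}

We cover the plane by fixed open sets $U_i$. On each we write down a model $\vec N_i$ with determinant one and the same jump as $\vec Y_n$. With the constant $\cf$ of Section~\ref{s:global}, put
\begin{equation}\label{eq:RX}
 \vec R_i=\cf^{n\sg}\vec Y_n\vec N_i^{-1},\qquad \vec X_i=(\dbar\vec N_i)\vec N_i^{-1}\qquad\text{on }U_i\setminus E.
\end{equation}
The jumps cancel, so $\vec R_i$ is continuous across $E^\circ$. By Green's theorem, $\dbar\vec R_i=-\vec R_i\vec X_i$ then holds in the sense of distributions on $U_i$ minus the endpoints. On overlaps, $\vec R_i=\vec R_l\vec N_l\vec N_i^{-1}$.

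\subsection{The gluing lemma}

\begin{Lemma}\label{l:glue}
Let $(U_i)$ be a finite open cover of $\mathbb C$ such that $U=\bigcup_{i\ne0}U_i$ is bounded. Suppose that
\begin{enumerate}\itemsep=0pt
\item[\rm(a)] $\vec R_0$ is bounded and analytic on $U_0$, and $\vec R_0(\infty)=\vec I$;
\item[\rm(b)] for $i\ne0$, $\vec R_i\in L^2(U_i)$ is bounded outside every neighborhood of the endpoints, and $\dbar\vec R_i=-\vec R_i\vec X_i$ off the endpoints, where $\vec X_i\in L^p(U_i)$ for some $p>2$;
\item[\rm(c)] $\|\vec R_i-\vec R_l\|\le\eta\|\vec R_l\|$ on $U_i\cap U_l$ for all $i,l$.
\end{enumerate}
Set
\[
 \kappa=\sup_{z\in\mathbb C}\sum_{i\ne0}\int_{U_i}\frac{\|\vec X_i(z')\|}{|z'-z|}\dd A(z'),\qquad
 \kappa'=\sum_{i\ne0}\|\vec X_i\|_{L^1(U_i)}.
\]
There is a constant $C$, depending only on the cover, such that $\eta+\kappa\le1/C$ implies
\begin{equation}\label{eq:glue}
 \|\vec R_i(z)-\vec I\|\le C\,\frac{\eta+\kappa}{1+|z|}\quad\text{on }U_i,\qquad
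 \|\vec R_0(z)-\vec I\|\le C\,\frac{\eta+\kappa'}{\dist(z,U)}\quad\text{off }\overline U.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\mathcal K$ be convolution with $1/(\pi z)$, so that $\dbar\mathcal Ku=u$ for integrable $u$ of bounded support.

We first check that each $\vec R_i$ is bounded; the size of the bound will not matter. A standard cut-off $\psi$ at scale $\tau$ about an endpoint has $\|\dbar\psi\|_{L^2}=\OO(1)$, so $\|\vec R_i\dbar\psi\|_{L^1}\to0$ as $\tau\to0$. Hence the equation in (b) holds on all of $U_i$, and $\vec R_i+\mathcal K(\vec R_i\vec X_i)$ is analytic there. Since $1/z\in L^t_{\rm loc}$ for $t<2$, the H\"older and Young inequalities show that $\vec R_i\in L^a$, $a\geq2$, implies $\vec R_i\in L^b$ whenever $1/b>1/a-(1/2-1/p)$. Finitely many steps reach $b=\infty$, and then $\vec R_i$ is also continuous.

Thus $m=\max_i\sup_{U_i}\|\vec R_i\|$ is finite. Take a smooth partition of unity $(\chi_i)$ subordinate to the cover and let $\vec S=\sum_i\chi_i\vec R_i$. On $U_l$ we have $\|\vec S-\vec R_l\|\le\eta m$ and, because $\sum_i\dbar\chi_i=0$,
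\[
 \dbar\vec S=\sum_i(\dbar\chi_i)(\vec R_i-\vec R_l)-\sum_{i\ne0}\chi_i\vec R_i\vec X_i.
\]
This vanishes off $U$. Liouville's theorem gives the Cauchy--Pompeiu formula $\vec S=\vec I+\mathcal K\dbar\vec S$, whence
\[
 \|\vec R_l-\vec I\|\le C'(\eta+\kappa)m\quad\text{on }U_l.
\]
Therefore $m\le1+C'(\eta+\kappa)m$, and $m\le2$ once $\eta+\kappa\le1/(2C')$. Off $\overline U$ we have $\vec S=\vec R_0$, so the same formula gives the second bound in \eqref{eq:glue}. As $\kappa'\le C\kappa$, it also supplies the decay in the first.
\end{proof}

\subsection{The global parametrix}\label{s:global}

Let $R(z)^2=\prod_j(z-a_j)(z-b_j)$, with $R$ analytic off $E$ and $R\sim z^{g+1}$. Let $\gf$ be the complex Green's function of $E$. Thus $\Re\gf$ vanishes on $E$ and is positive elsewhere, and $\ee^{\gf(z)}\sim\cf z$ at infinity. Using principal branches, put
\[
 \omega_j(z)=(b_j-z)^{\alpha_j}(z-a_j)^{\beta_j},\qquad w=\prod_j|\omega_j|.
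\]
Let $\vec G_n$ be the usual global parametrix and set $\vec M=[\,\vec m_1\ \ \vec m_2\,]=\vec G_n\ee^{n\gf\sg}$. Appendix~\ref{a:global} recalls the definitions and verifies the following properties, which are all that we use. The matrix $\vec M$ is analytic off $E$, has determinant one, and satisfies
\begin{equation}\label{eq:M}
 \vec M^+=\vec M^-\mat{0&\rho\\-1/\rho&0}\quad\text{on }E^\circ,\qquad
 \vec M(z)=\bigl(\vec I+\OO(1/z)\bigr)(\cf z)^{n\sg},\quad z\to\infty.
\end{equation}
On bounded sets,
\begin{gather}
 \|\vec m_1\|\le C|wR|^{-1/2}\ee^{n\Re\gf},\qquad \|\vec m_2\|\le C|w/R|^{1/2}\ee^{-n\Re\gf},\label{eq:cols}\\
 |y|\le C|R(z)|\Re\gf(z).\label{eq:y}
\end{gather}

Fix a small $\epsilon>0$. Our cover consists of an outer set, a rectangle for each interval, and a disk for each endpoint $e$:
\begin{gather*}
 U_0=\{\dist(z,E)>\epsilon/2\},\qquad U_j=\{a_j+\epsilon/2<x<b_j-\epsilon/2,\ |y|<\epsilon\},\\
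 U_e=\{|z-e|<\epsilon\}.
\end{gather*}
We take $\vec N_0=\vec M$. Hypothesis (a) follows from \eqref{eq:Y} and \eqref{eq:M}.

\subsection{The model in the bulk}

Suppose $h_j\in C^{k,1}([a_j,b_j])$, $k\ge1$. Except in Corollary~\ref{c:T}, the reader may take $k=1$. Put $f=1/h_j$ on $[a_j,b_j]$ and continue it past each endpoint $e$ by its Taylor polynomial $f_e$ of degree $k$. Then set $f(z)=\sum_{l=0}^kf^{(l)}(x)(\ii y)^l/l!$. This function is Lipschitz, and $2\dbar f=f^{(k+1)}(x)(\ii y)^k/k!$. On the rectangles and disks we therefore have
\begin{equation}\label{eq:f}
 c\le|f|\le C,\qquad|\dbar f|\le C|y|.
\end{equation}
On $U_j$ define
\begin{equation}\label{eq:bulk}
 \vec N_j=\vec M\mat{1&0\\(\sign y)f/\omega_j&1}.
\end{equation}
It has the jump of $\vec Y_n$, since
\[
 \mat{1&0\\1/\rho&1}\mat{0&\rho\\-1/\rho&0}\mat{1&0\\1/\rho&1}=\mat{1&\rho\\0&1}.
\]
The matrix $\vec M\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]\vec M^{-1}$ has norm $\|\vec m_2\|^2$. Hence, by \eqref{eq:cols},
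\begin{equation}\label{eq:bulkest}
 \|\vec N_j\vec M^{-1}-\vec I\|\le C|f|\,u_n,\qquad\|\vec X_j\|\le C|\dbar f|\,u_n,\qquad u_n:=|R|^{-1}\ee^{-2n\Re\gf}.
\end{equation}
The first quantity is $\OO(\ee^{-cn})$ on $U_j\cap U_0$. By \eqref{eq:y} and \eqref{eq:f}, the second is at most $C(\Re\gf)\ee^{-2n\Re\gf}\le C/n$ on $U_j$.

\subsection{The model at an endpoint}

Let $e=b_j$ and $\nu=\alpha_j$, or $e=a_j$ and $\nu=\beta_j$. For $\Re\xi\ge0$, $\xi\neq0$, define
\begin{equation}\label{eq:Psi}
 \bPsi(\xi)=\sqrt{\frac\xi2}\mat{1&1\\1&-1}\mat{I_\nu(\xi)&K_\nu(\xi)\\I_{\nu+1}(\xi)&-K_{\nu+1}(\xi)}\pi^{\sg/2},\qquad
 \vec B(\xi)=[\,\vec b_1\ \ \vec b_2\,]=\bPsi(\xi)\ee^{-\xi\sg}.
\end{equation}
Standard formulae for the modified Bessel functions (Appendix~\ref{a:bessel}) give $\det\vec B=1$ and
\begin{align}
 &\bPsi(\ii t)=\so\bPsi(-\ii t)\mat{\ii\ee^{\ii\pi\nu}&1\\0&\ii\ee^{-\ii\pi\nu}},&&t>0,\label{eq:B1}\\
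 &\vec B=\vec B_\infty+\OO(1/\xi),\qquad\vec B_\infty(\xi):=\mat{1&0\\\pm\ii\ee^{\pm\ii\pi\nu}\ee^{-2\xi}&1},&&|\xi|\ge1,\ \pm\Im\xi\ge0,\label{eq:B2}\\
 &\vec b_1=\OO\bigl(|\xi|^{\nu+1/2}\bigr),\qquad\vec b_2=\OO\bigl(|\xi|^{\nu+1/2}+|\xi|^{-\nu-1/2}\bigr),&&|\xi|\le1.\label{eq:B3}
\end{align}

On $U_e\setminus E$ we use the variable $s=\int_e^z\gf'$. It equals $\sqrt{z-b_j}$ or $\sqrt{a_j-z}$ times an analytic function that is positive on the real axis. Thus $\Re s=\Re\gf$, and $|s|$ is comparable to $|R|$. Put
\[
 \lambda=\ii\,(z-b_j)^{\alpha_j}(z-a_j)^{\beta_j}/f\quad\text{if }e=b_j,\qquad
 \lambda=-\ii\,(b_j-z)^{\alpha_j}(a_j-z)^{\beta_j}/f\quad\text{if }e=a_j,
\]
and define
\begin{equation}\label{eq:edge}
 \vec N_e=\vec M\vec D^{-1}\vec B(ns)\vec D,\qquad\vec D=\diag\bigl(\ee^{ns},\lambda\ee^{-ns}\bigr).
\end{equation}
Write $\vec A=\vec M\vec D^{-1}$. From \eqref{eq:cols} and $\det\vec A=1/\lambda$,
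\begin{equation}\label{eq:A}
 \|\vec A\|\le C|s\lambda|^{-1/2},\qquad\|\vec A\|\,\|\vec A^{-1}\|\le C/|s|.
\end{equation}

\begin{Lemma}\label{l:edge}
The model $\vec N_e$ has the jump of $\vec Y_n$, and $\vec R_e\in L^2(U_e)$. Moreover, $\vec N_e\vec N_i^{-1}=\vec I+\OO(1/n)$ on $U_e\cap U_i$ for $i=0,j$, and $\|\vec X_e\|\le C/n$ on $U_e$.
\end{Lemma}

\begin{proof}
\emph{The jump.} Let $e=b_j$. On $E^\circ$ we have $s^+=-s^-\in\ii\mathbb R_+$ and $\lambda^\pm=\ii\ee^{\pm\ii\pi\nu}\rho$. In particular $\lambda^+\lambda^-=-\rho^2$, and \eqref{eq:M} gives
\begin{equation}\label{eq:Ajump}
 \vec A^+=(\rho/\lambda^+)\vec A^-\so.
\end{equation}
Since $\vec N_e=\vec A\bPsi(ns)\diag(1,\lambda)$, it follows from \eqref{eq:B1} that
\[
 \vec N_e^+=\frac\rho{\lambda^+}\vec A^-\bPsi(ns^-)\mat{\lambda^+/\rho&1\\0&\lambda^-/\rho}\mat{1&0\\0&\lambda^+}
 =\vec A^-\bPsi(ns^-)\mat{1&\rho\\0&\lambda^-}=\vec N_e^-\mat{1&\rho\\0&1}.
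\]
For $e=a_j$, exchange $+$ with $-$ and replace $\rho$ by $-\rho$ throughout.

\emph{Integrability.} Fix $n$. Since $|\lambda|$ is comparable to $|s|^{2\nu}$, \eqref{eq:B3} and \eqref{eq:A} show that the columns of $\vec N_e$ are $\OO(1)$ and $\OO(|z-e|^\nu+|z-e|^{-1/2})$. So $\vec N_e$, like $\vec Y_n$, has a bounded first column and a square integrable second column. Each term of $\vec Y_n\vec N_e^{-1}$ pairs a first-column entry with a second-column entry.

\emph{Matching.} On both overlaps $|s|\ge c$. On $U_e\cap U_0$ we also have $\Re s\ge c$, so $\vec N_e\vec M^{-1}=\vec A\vec B\vec A^{-1}=\vec I+\OO(1/n)$ by \eqref{eq:B2}. For $\pm\Im s>0$ the definition of $\lambda$ reads $\pm\ii\ee^{\pm\ii\pi\nu}/\lambda=(\sign y)f/\omega_j$. Hence $\vec N_j=\vec A\vec B_\infty(ns)\vec D$ on $U_e\cap U_j$, and $\vec N_e\vec N_j^{-1}=\vec A\vec B\vec B_\infty^{-1}\vec A^{-1}=\vec I+\OO(1/n)$.

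\emph{The $\dbar$ derivative.} The only non-analytic function in \eqref{eq:edge} is $f$, and differentiation gives
\[
 \vec X_e=\frac{\dbar f}{2f}\,\vec A\,\vec H(ns)\vec A^{-1},\qquad\vec H:=\vec B\sg\vec B^{-1}-\sg.
\]
For $|\xi|\ge1$, \eqref{eq:B2} gives $\|\vec H\|\le C(|\xi|^{-1}+\ee^{-2\Re\xi})$. For $|\xi|\le1$, \eqref{eq:B3} gives $\|\vec H\|\le1+2\|\vec b_1\|\|\vec b_2\|\le C(1+|\xi|^{2\nu+1})$. Since $\nu>-1$, the function $(\Re\xi)\|\vec H(\xi)\|$ is bounded on the half-plane. Now \eqref{eq:f}, \eqref{eq:A} and \eqref{eq:y} yield
\[
 \|\vec X_e\|\le C\frac{|y|}{|s|}\|\vec H(ns)\|\le C(\Re s)\|\vec H(ns)\|\le\frac Cn.\qedhere
\]
\end{proof}

\subsection{Uniform approximation}

\begin{Theorem}\label{t:jacobi}
Let $\alpha_j,\beta_j>-1$ and $h_j\in C^{1,1}([a_j,b_j])$ for all $j$. With the models $\vec N_0=\vec G_n\ee^{n\gf\sg}$, \eqref{eq:bulk} and \eqref{eq:edge},
\[
 \vec Y_n(z)=\cf^{-n\sg}\left(\vec I+\OO\left(\frac1{n(1+|z|)}\right)\right)\vec N_i(z),\qquad n\to\infty,
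\]
uniformly on each set $U_i$ of the cover, including the boundary values on $E^\circ$.
\end{Theorem}

\begin{proof}
We have verified the hypotheses of Lemma~\ref{l:glue} with $\eta=\OO(1/n)$ and $\|\vec X_i\|_{L^\infty}=\OO(1/n)$. Hence $\kappa=\OO(1/n)$, and \eqref{eq:glue} is the assertion.
\end{proof}

The order $1/n$ is attained already by Jacobi polynomials, unless both exponents are $\pm1/2$ \cite{KMVV}.

The formula in \cite[Theorem 2.6]{T} is written with matrices $\vec P_n$, $\tilde{\vec G}_n$, $\vec D^\natural$, $\vec F^\natural$ that record the deformations made there. Appendix~\ref{a:T} recalls them and checks that they combine into our models, up to a left factor $\vec I+\OO(n^{-1}+\delta^{k+1/2})$. This gives the following.

\begin{Corollary}\label{c:T}
Let $h_j\in C^{k,1}([a_j,b_j])$ with $k\ge\max\{1,\nu_*\}$. For large $n$ and small $\delta>0$,
\[
 \vec Y_n=\cf^{-n\sg}\vec T_n\vec D^\natural\ee^{n\gf\sg}\vec F^\natural,
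\]
where, uniformly in the plane,
\[
 \vec T_n=\left(\vec I+\OO\left(\frac{n^{-1}+\delta^{k+1/2}}{1+|z|}\right)\right)
 \begin{cases}\tilde{\vec G}_n\vec G_n^{-1}\vec P_n(z;e),&z\in U_e,\\ \vec G_n,&\text{otherwise}.\end{cases}
\]
\end{Corollary}

The conditions $k\ge1$ and $k>2\nu_*-1/2$ imply $k\ge\nu_*$, and this error is smaller than \eqref{eq:old} for every admissible $\delta$. In \cite{T} the error matrix arises as a product $\tilde{\vec R}_n(\vec V_n+\vec I)$ of the solutions of two auxiliary problems. We do not pose those problems. Only the product enters the formula for $\vec Y_n$, and it is the product that we estimate.

\section{Two extensions}\label{s:ext}

\subsection{Chebyshev-like exponents}\label{s:cheb}

Let all $\alpha_j,\beta_j\in\{\pm1/2\}$ and $h_j\in W^{1,q}([a_j,b_j])$, $2<q\le\infty$. Now $(\sign y)/\omega_j$ is analytic off $[a_j,b_j]$, so \eqref{eq:bulk} serves at the endpoints too. We discard the disks and enlarge $U_j$ to $\{x\in I_j,\ |y|<\epsilon\}$, where $I_j=(a_j-\epsilon,b_j+\epsilon)$.

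Extend $f=1/h_j$ to an element of $W^{1,q}(I_j)$. Let $p_j$ be polynomials of degree at most $c_0n$ with $p_j(a_j)=f(a_j)$, where $c_0>0$ is small and fixed. Put
\[
 \mathcal E_t=\max_j\|f'-p_j'\|_{L^t(I_j)},
\]
and assume that $\mathcal E_q$ stays bounded as $n\to\infty$. In \eqref{eq:bulk} we use the extension
\[
 f(z)=p_j(z)+f(x)-p_j(x),\qquad 2\dbar f=f'(x)-p_j'(x).
\]
Let $\kappa$ and $\kappa'$ be the quantities of Lemma~\ref{l:glue} for these models.

\begin{Lemma}\label{l:kappa}
We have $\kappa'\le Cn^{-1}\mathcal E_1$, and $\kappa\le Cn^{-\theta}\mathcal E_q$ for each fixed $0\le\theta<1-2/q$. If $q=\infty$, then also $\kappa\le Cn^{-1}(\log n)\mathcal E_\infty$.
\end{Lemma}

\begin{proof}
Let $d=d(x)$ be the distance from $x$ to $\{a_j,b_j\}$. On $U_j$, $|R|$ is comparable to $(d+|y|)^{1/2}$. The variable $v=y(d+|y|)^{-1/2}$ satisfies $\partial_yv\ge\frac12(d+|y|)^{-1/2}$, and $\Re\gf\ge c|v|$ by \eqref{eq:y}. Therefore
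\[
 \int_{-\epsilon}^\epsilon u_n\dd y\le C\int_{\mathbb R}\ee^{-cn|v|}\dd v\le C/n.
\]
With \eqref{eq:bulkest}, this bounds $\kappa'$. Together with $u_n\le Cd^{-1/2}$, it also gives
\[
 k_z(x'):=\int_{-\epsilon}^\epsilon\frac{u_n(z')}{|z'-z|}\dd y'\le C\min\left\{\frac1{n|x'-x|},\ \ell(x')\right\},\qquad
 \ell(x')=\frac{\log(2+1/|x'-x|)}{d(x')^{1/2}}.
\]
For $t<2$, $\ell$ is bounded in $L^t(I_j)$ uniformly in $x$. By H\"older's inequality it remains to bound $k_z$ in $L^{q'}(I_j)$, where $1/q+1/q'=1$. We have $k_z\le Cn^{-\theta}|x'-x|^{-\theta}\ell^{1-\theta}$. This has norm $\OO(n^{-\theta})$ when $\theta+(1-\theta)/2<1/q'$, that is, when $\theta<1-2/q$. For $q'=1$, the first bound in the minimum contributes $\OO(n^{-1}\log n)$ on $|x'-x|>n^{-3}$. The rest contributes at most $Cn^{-1}\|\ell\|_{L^{3/2}}$.
\end{proof}

\begin{Theorem}\label{t:cheb}
Under the assumptions of this subsection, as $n\to\infty$,
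\[
 \vec Y_n(z)=\cf^{-n\sg}\left(\vec I+\OO\left(\frac{\kappa+\ee^{-cn}}{1+|z|}\right)\right)\vec N_i(z)
\]
uniformly on each $U_i$. On any closed set disjoint from $E$ the formula holds with the model $\vec M$ and with $n^{-1}\mathcal E_1$ in place of $\kappa$.
\end{Theorem}

\begin{proof}
We check (b) and (c) of Lemma~\ref{l:glue}. Fix $n$ and an endpoint $e$. By \eqref{eq:cols}, the columns of $\vec N_j$ are $\OO(|z-e|^{-1/4-\nu/2})$ and $\OO(|z-e|^{-1/4+\nu/2})$. For either value of $\nu$ this gives $\vec R_j=\OO(|z-e|^{-1/2})$, which is square integrable. Next, $\|\vec X_j\|\le C|f'-p_j'|\,d^{-\sigma}|y|^{\sigma-1/2}$ for $0<\sigma<1/2-1/q$, so $\vec X_j\in L^p$ for some $p>2$.

The $p_j$ are uniformly bounded on $[a_j,b_j]$. By the maximum principle, the Green's function of $[a_j,b_j]$ is at most $C\Re\gf$ on $U_j$. For small $c_0$, the Bernstein--Walsh inequality therefore gives $|f|\le C\ee^{n\Re\gf}$ on $U_j$. By \eqref{eq:bulkest}, (c) holds with $\eta=\OO(\ee^{-cn})$.

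Lemma~\ref{l:kappa} shows that $\kappa\to0$, so \eqref{eq:glue} applies. For the last claim, shrink the rectangles until $\overline U$ misses the closed set, and use the second bound in \eqref{eq:glue}.
\end{proof}

This contains the asymptotics of \cite[Theorem 3.1]{T} and the bounds of \cite[Lemma 3.2]{T}, where $q>6$ and $\theta<1/2-1/q$. For $k\geq1$, extend $f$ within its smoothness class. Jackson's theorems \cite[Chapter 7]{DL} then provide polynomials with $\mathcal E_\infty=\OO(n^{1-k-\alpha})$ if $h_j\in C^{k,\alpha}$, and with $\mathcal E_q=\OO(n^{1-k})$ if $h_j\in W^{k,q}$. The uniform errors are $\OO(n^{-k-\alpha}\log n)$ and $\OO(n^{1-k-\theta})$, respectively. Away from $E$ they are $\OO(n^{-k-\alpha})$ and $\OO(n^{-k})$.

\subsection{Point masses}\label{s:mass}

Let $P>0$ and, as in \cite{DT,T}, put $\Pi(z)=\prod_l(z-c_l)$. Construct the models for the density $\rho\Pi^2$ and degree $n-P$. Then replace each model $\vec N$, including $\vec M$, by $\cf^{P\sg}\vec N\Pi^{\sg}$. This restores the jump and the normalization of $\vec Y_n$. It changes $\vec X_i$ and $\vec N_i\vec N_l^{-1}$ only by a fixed conjugation.

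Remove $\{|z-c_l|\le\epsilon/2\}$ from $U_0$, and add the disk $\{|z-c_l|<\epsilon\}$ to the cover with the model
\[
 \vec N=\vec M\mat{1&0\\1/\tau&1},\qquad\tau(z)=\frac{r_l}{2\pi\ii(c_l-z)}.
\]
On this disk $\vec Y_n$ is an analytic matrix times $\left[\begin{smallmatrix}1&\tau\\0&1\end{smallmatrix}\right]$, and
\[
 \mat{1&\tau\\0&1}\mat{1&0\\-1/\tau&1}\Pi^{-\sg}=\mat{0&\tau\Pi\\-1/(\tau\Pi)&\Pi}
\]
is analytic. So $\vec Y_n\vec N^{-1}$ is analytic. On the overlap with $U_0$, \eqref{eq:cols} gives $\vec N\vec M^{-1}=\vec I+\OO(\ee^{-cn})$. Lemma~\ref{l:glue} applies as before, and Theorems~\ref{t:jacobi} and~\ref{t:cheb} and Corollary~\ref{c:T} hold for $P>0$ with these modifications.

\section{Error bounds for recurrence coefficients}\label{s:rec}

Write $x\pi_n=\pi_{n+1}+a_n(\mu)\pi_n+b_{n-1}(\mu)^2\pi_{n-1}$. Let $(y_{il}(n))$ and $(g_{il}(n))$ be the coefficients of $1/z$ at infinity in $\vec Y_nz^{-n\sg}$ and $\vec G_n$, and let $\ee^{\gf}=\cf(z+\gf_1+\cdots)$. The definition of $\vec Y_n$ gives $a_n(\mu)=y_{11}(n)-y_{11}(n+1)$ and $b_{n-1}(\mu)^2=y_{12}(n)y_{21}(n)$. The $g_{il}(n)$ are bounded. So an error $\OO(n^{-a}/|z|)$ near infinity in either theorem implies
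\begin{equation}\label{eq:rec}
 a_n(\mu)=g_{11}(n)-g_{11}(n+1)-\gf_1+\OO(n^{-a}),\qquad b_{n-1}(\mu)^2=g_{12}(n)g_{21}(n)+\OO(n^{-a}).
\end{equation}

The experiments in \cite[Section 4]{T} use $\rho=h\sqrt{1-x^2}$ on $[-1,1]$, where $h=1$ for $x\le0$ and $h=1+x^\gamma(1+x)^{-1/2}$ for $x>0$. For $\gamma=3/2$ and $\gamma=2$ they show errors of order $n^{-\gamma-1}$, while the bound proved there is $\OO(n^{-\gamma}\log n)$. Closing this gap is posed as the main open problem of that paper.

\begin{Corollary}
For this weight and any $\gamma\ge1$, $a_n(\mu)=\OO(n^{-\gamma-1})$ and $b_n(\mu)=\frac12+\OO(n^{-\gamma-1})$.
\end{Corollary}

\begin{proof}
Define $f=1/h$ on $[-2,2]$ by the same formulae and let $\psi(\vartheta)=f'(2\cos\vartheta)$. Then $|\psi^{(r)}|\le C_r|\cos\vartheta|^{\gamma-1-r}$ for $r\ge0$. Fix $r>\gamma$. An $r$th difference of $\psi$ with step $t$ is $\OO(t^{\gamma-1})$ within $2rt$ of $\pm\pi/2$, and $\OO(t^r|\cos\vartheta|^{\gamma-1-r})$ elsewhere. Its $L^1$ norm is thus $\OO(t^\gamma)$. By Jackson's theorem in $L^1$ \cite[Chapter 7]{DL}, the de la Vall\'ee Poussin mean of $\psi$ of order $m$ is within $\OO(m^{-\gamma})$ of $\psi$ in $L^1$. These means are even and uniformly bounded. Writing them as $p'(2\cos\vartheta)$, with $m$ a small multiple of $n$, gives $\mathcal E_\infty=\OO(1)$ and $\mathcal E_1=\OO(n^{-\gamma})$. By Theorem~\ref{t:cheb}, \eqref{eq:rec} holds with $a=\gamma+1$. On $[-1,1]$, $\vec G_n$ does not depend on $n$, $\gf_1=0$ and $g_{12}g_{21}=1/4$.
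\end{proof}

\section{Concluding remarks}

In Section~\ref{s:jacobi}, smoothness beyond Lipschitz continuity enters only through \eqref{eq:f}, and the exponents only through $\nu>-1$. We have not determined the least smoothness that gives the rate $1/n$. We have also not proved a lower bound matching the rate of Section~\ref{s:rec}.

\appendix

\section{The Green's function and the global parametrix}\label{a:global}

The Green's function of $E$ with pole at infinity is $\Re\gf$, where $\gf(z)=\int_{a_1}^zQ/R$ for $z\notin[a_1,\infty)$. Here $Q$ is the real monic polynomial of degree $g$ for which $Q/R$ integrates to zero over each gap $(b_j,a_{j+1})$ \cite{Widom}. We have $\gf^++\gf^-=0$ on $E$. The difference $\gf^+-\gf^-$ is an imaginary constant $\Delta_j$ on the $j$th gap and lies in $2\pi\ii\mathbb Z$ beyond $b_{g+1}$.

The polynomial $Q$ has a zero in each gap, and so none on $E$. This gives the form of $s$ stated before \eqref{eq:edge}. In particular $s^2$ is conformal near $e$ and real on the real axis, so $|y|\le C|\Im s^2|\le2C|s|\Re s$. This is \eqref{eq:y} near the endpoints. Near a point of $E^\circ$, \eqref{eq:y} holds because $\Re\gf$ has the nonzero normal derivative $|Q/R|$. Elsewhere it holds by compactness.

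Let $u$ solve the Dirichlet problem in $\overline{\mathbb C}\setminus E$ with the H\"older continuous data $\log(\rho/w)$. The Szeg\H o function $G$ is analytic in $\overline{\mathbb C}\setminus[a_1,b_{g+1}]$, is real at infinity, and has
\[
 -2\Re G=u+\log w-\sum_j(\alpha_j+\beta_j)\Re\gf.
\]
Thus $|\ee^{-2G}|$ is comparable to $w$ on bounded sets. By Privalov's theorem $G$ has continuous boundary values on $E^\circ$. Since $G(\bar z)=\overline{G(z)}$, they satisfy $G^++G^-=-\log\rho$. On the $j$th gap, $G^+-G^-$ is an imaginary constant $\zeta_j$. Cauchy's formula for $G/R$ gives the integral representation used in \cite{T}.

We quote the solution of the classical model problem. It is given by theta functions in \cite[Section 4]{DKMVZ} and without them in \cite{KM}. For every $\vec v\in\ii\mathbb R^g$ there is a unique matrix $\vec L(z;\vec v)$, analytic off $[a_1,b_{g+1}]$ with $\vec L(\infty;\vec v)=\vec I$, that has at most fourth-root singularities at the endpoints and satisfies
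\[
 \vec L^+=\vec L^-\mat{0&1\\-1&0}\quad\text{on }E^\circ,\qquad\vec L^+=\vec L^-\ee^{-v_j\sg}\quad\text{on }(b_j,a_{j+1}).
\]
It has determinant one and is bounded away from the endpoints, uniformly in $\vec v$.

The jumps are constant and unitary, so $|R|^{1/2}\|\vec L\|$ is subharmonic off the endpoints. It is bounded near them, and the maximum principle gives $\|\vec L\|\le C|R|^{-1/2}$ on bounded sets, uniformly in $\vec v$. The global parametrix is
\[
 \vec G_n(z)=\ee^{-G(\infty)\sg}\,\vec L(z;n\boldsymbol\Delta+\boldsymbol\zeta)\,\ee^{G(z)\sg}.
\]
In $\vec M=\vec G_n\ee^{n\gf\sg}$ the jumps on the gaps cancel, and \eqref{eq:M} and \eqref{eq:cols} follow from the properties just listed.

\section{Bessel identities}\label{a:bessel}

We use the following formulae from \cite[Sections 10.28, 10.30, 10.34, 10.40]{DLMF}. The Wronskian $I_\nu K_{\nu+1}+I_{\nu+1}K_\nu=1/\xi$ gives $\det\vec B=1$. The continuation formulae
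\[
 I_\nu(\ee^{\ii\pi}\xi)=\ee^{\ii\pi\nu}I_\nu(\xi),\qquad K_\nu(\ee^{\ii\pi}\xi)=\ee^{-\ii\pi\nu}K_\nu(\xi)-\ii\pi I_\nu(\xi),
\]
applied with the orders $\nu$ and $\nu+1$, give \eqref{eq:B1}. For $\Re\xi\ge0$, $\pm\Im\xi\ge0$ and $|\xi|\ge1$,
\[
 \sqrt{2\pi\xi}\,\ee^{-\xi}I_\nu(\xi)=1\pm\ii\ee^{\pm\ii\pi\nu}\ee^{-2\xi}+\OO(1/\xi),\qquad
 \sqrt{2\xi/\pi}\,\ee^{\xi}K_\nu(\xi)=1+\OO(1/\xi).
\]
The exponential term changes sign when $\nu$ is replaced by $\nu+1$, which gives \eqref{eq:B2}. For $|\xi|\le1$ we have $I_\nu=\OO(|\xi|^\nu)$ and $K_\nu=\OO(|\xi|^{-|\nu|})$, except that $K_0$ grows logarithmically. Since $\nu+1>0$, both $K_\nu$ and $K_{\nu+1}$ are $\OO(|\xi|^\nu+|\xi|^{-\nu-1})$, which gives \eqref{eq:B3}.

\section{Proof of Corollary~\ref{c:T}}\label{a:T}

This appendix compares explicit matrices and is not needed for Theorems~\ref{t:jacobi} and~\ref{t:cheb}. We first recall the objects of \cite[Section 2]{T}.\footnote{We fix signs and normalizations as the jump, residue and normalization conditions require. Relative to the printed formulae of \cite{T}, this means that $\vec L(\infty;\vec v)=\vec I$, that $\zeta_j=G^+-G^-$, that the Bessel matrix is conjugated by $\sg$ at left endpoints, as in \cite{KMVV}, and that the residue at a point mass has the sign of Section~\ref{s:mass}.} The bounds listed for them are immediate from Taylor's theorem, which gives $f(z)-f_e(z)=\OO(|z-e|^{k+1})$ and $f'(x)-f_e'(x)=\OO(|x-e|^k)$.

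\begin{itemize}
\item The lens is the set $|\arg s|>\pi/3$ inside the disks, and is bounded by straight segments between them. Let $\vec F[\phi]=\left[\begin{smallmatrix}1&0\\(\sign y)\phi/\omega_j&1\end{smallmatrix}\right]$ in the lens and $\vec F[\phi]=\vec I$ elsewhere. Then $\vec F^\natural=\vec F[f^\sharp]$. The function $f^\sharp$ is a convex combination of $f$ and $f_e$, cut off at a fixed distance from the axis, and $f_e$ is used only where $|y|\ge c|z-e|$. Hence $f^\sharp=f+\OO(|y|^{k+1})$.

\item The matrix $\vec D^\natural$ is diagonal. It is $\vec I+\OO(|z-e|^{k+1})$ within $3\delta$ of an endpoint $e$, and $\vec I$ elsewhere.

\item The density $\tilde\rho$ equals $\omega_j/f_e$ within $\delta$ of $e$ and $\rho$ beyond $2\delta$, with a smooth cut-off in between, so that $|(\log(\tilde\rho/\rho))'|\le C|x-e|^k$. One sets
\[
 \tilde{\vec G}_n=\vec G_n\ee^{(\tilde G-G)\sg},\qquad\tilde G(z)-G(z)=-\frac{R(z)}{2\pi\ii}\int_E\frac{\log(\tilde\rho/\rho)(t)}{R^+(t)}\,\frac{\mathrm dt}{t-z}.
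\]

\item Let $\hat{\vec B}$ be $\vec B$ with $I_{\nu+1},-K_{\nu+1}$ replaced by $I_\nu',K_\nu'$. Let $\check{\vec B}=\hat{\vec B}\vec B_\infty^{-1}$ in the lens and $\check{\vec B}=\hat{\vec B}$ elsewhere, all evaluated at $\xi=ns$. Multiplied out, the local parametrix defined in \cite[Appendix C]{T} is
\[
 \vec P_n(z;e)\ee^{n\gf\sg}=\vec A\bLam^{-1}\check{\vec B}\bLam\vec D,\qquad\bLam=\diag(1,f/f_e)=\vec I+\OO(|s|^{2k+2}).
\]
\end{itemize}

Outside the disks the model in the corollary is $\vec M\vec F[f^\sharp]$. Each such point lies in $U_0$, or in both the lens and some $U_j$. As in \eqref{eq:bulkest}, the model differs from ours by a left factor $\vec I+\OO(\ee^{-cn})$ in the first case, and $\vec I+\OO(|y|u_n)=\vec I+\OO(1/n)$ in the second. For large $z$ the models coincide.

In $U_e$, put $\vec J=\vec D\vec F[f^\sharp-f]\vec D^{-1}=\vec I+\OO(|y|^{k+1}\ee^{-2n\Re s})$. Since $\check{\vec B}\vec D\vec F[f]=\hat{\vec B}\vec D$, the model in the corollary is
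\begin{equation}\label{eq:factor}
 \vec A\,\bigl(\ee^{(\tilde G-G)\sg}\bigr)\bigl(\bLam^{-1}\check{\vec B}\bLam\check{\vec B}^{-1}\bigr)\bigl(\check{\vec B}\vec D^\natural\check{\vec B}^{-1}\bigr)\bigl(\check{\vec B}\vec J\check{\vec B}^{-1}\bigr)\vec A^{-1}\cdot\vec A\hat{\vec B}\vec D.
\end{equation}
By \eqref{eq:A}, conjugation by $\vec A$ costs a factor $C/|s|$. We bound the distance from $\vec I$ of each of the four bracketed factors after this conjugation.

The density $\log(\tilde\rho/\rho)/R^+$, extended by zero, has Lipschitz constant $\OO(\delta^{k-1/2})$ and is supported on intervals of length $2\delta$. Its Cauchy integral is therefore $\OO(\delta^{k+1/2})$ everywhere. So the first factor contributes $\OO(\delta^{k+1/2})$.

The recurrences $I_\nu'=I_{\nu+1}+\nu I_\nu/\xi$ and $K_\nu'=-K_{\nu+1}+\nu K_\nu/\xi$ give
\[
 \hat{\vec B}=\Bigl(\vec I+\frac\nu{2\xi}\vec Z\Bigr)\vec B,\qquad\vec Z=\mat{1&1\\-1&-1}.
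\]
Hence $\det\check{\vec B}=1$, and $\check{\vec B}=\vec I+\OO(1/\xi)$ for $|\xi|\ge1$. In that range the other three factors contribute, in order,
\[
 \OO\bigl(|s|^{2k+1}/|\xi|\bigr)=\OO(1/n),\qquad\OO\bigl(\delta^{k+1/2}\bigr),\qquad\OO(|y|u_n)=\OO(1/n).
\]
For $|\xi|\le1$, both $I_\nu'$ and $K_\nu'$ are $\OO(|\xi|^{-|\nu|-1})$, so $\|\check{\vec B}\|^2\le C|\xi|^{-2k-1}$. This is the only use of $k\ge\nu_*$. As $\bLam$, $\vec D^\natural$ and $\vec J$ are all $\vec I+\OO(|s|^{2k+2})$, each of the three factors contributes $\OO(n^{-2k-1})$.

Finally, $\vec A\hat{\vec B}\vec D=\bigl(\vec I+\frac\nu{2n}s^{-1}\vec A\vec Z\vec A^{-1}\bigr)\vec N_e$, and
\[
 \|s^{-1}\vec A\vec Z\vec A^{-1}\|=\|\vec u\|^2,\qquad\vec u=(\lambda/s)^{1/2}\vec A\mat{1\\-1}.
\]
By \eqref{eq:Ajump}, $\vec u$ has no jump. By \eqref{eq:A} and \eqref{eq:f}, $\vec u=\OO(|z-e|^{-1/2})$ and $\dbar\vec u=\OO(|y|/|s|)=\OO(1)$, uniformly in $n$. So $\vec u-\mathcal K\dbar\vec u$ is analytic in $U_e$ and is $\OO(1)$ on its boundary. Thus $\vec u=\OO(1)$, and \eqref{eq:factor} equals $\bigl(\vec I+\OO(n^{-1}+\delta^{k+1/2})\bigr)\vec N_e$. The corollary now follows from Theorem~\ref{t:jacobi}.\qed

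\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BY} Baratchart L., Yattselev M., Convergent interpolation to Cauchy integrals over analytic arcs with Jacobi-type weights, \emph{Int. Math. Res. Not.} \textbf{2010} (2010), 4211--4275, arXiv:0911.3850.

\bibitem{DKMVZ} Deift P., Kriecherbauer T., McLaughlin K.T.-R., Venakides S., Zhou X., Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, \emph{Comm. Pure Appl. Math.} \textbf{52} (1999), 1335--1425.

\bibitem{DZ} Deift P., Zhou X., A steepest descent method for oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation, \emph{Ann. of Math.} \textbf{137} (1993), 295--368.

\bibitem{DL} DeVore R.A., Lorentz G.G., \emph{Constructive approximation}, Springer, Berlin, 1993.

\bibitem{DT} Ding X., Trogdon T., A Riemann--Hilbert approach to the perturbation theory for orthogonal polynomials: applications to numerical linear algebra and random matrix theory, \emph{Int. Math. Res. Not.} \textbf{2024} (2024), 3975--4061.

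\bibitem{FIK} Fokas A.S., Its A.R., Kitaev A.V., The isomonodromy approach to matrix models in 2D quantum gravity, \emph{Comm. Math. Phys.} \textbf{147} (1992), 395--430.

\bibitem{Gakhov} Gakhov F.D., \emph{Boundary value problems}, Dover, New York, 1990.

\bibitem{Hedenmalm} Hedenmalm H., Soft Riemann--Hilbert problems and planar orthogonal polynomials, arXiv:2108.05270.

\bibitem{Hormander} H\"ormander L., \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem{KMVV} Kuijlaars A.B.J., McLaughlin K.T.-R., Van Assche W., Vanlessen M., The Riemann--Hilbert approach to strong asymptotics for orthogonal polynomials on $[-1,1]$, \emph{Adv. Math.} \textbf{188} (2004), 337--398.

\bibitem{KM} Kuijlaars A.B.J., Mo M.Y., The global parametrix in the Riemann--Hilbert steepest descent analysis for orthogonal polynomials, \emph{Comput. Methods Funct. Theory} \textbf{11} (2011), 161--178, arXiv:0909.5626.

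\bibitem{Lahiry} Lahiry S., Matrix Szeg\H o function and matrix orthogonal polynomials for multiple cuts, arXiv:2608.11043.

\bibitem{MM1} McLaughlin K.T.-R., Miller P.D., The $\dbar$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, \emph{Int. Math. Res. Pap.} \textbf{2006} (2006), 48673, arXiv:math/0406484.

\bibitem{MM2} McLaughlin K.T.-R., Miller P.D., The $\dbar$ steepest descent method for orthogonal polynomials on the real line with varying weights, \emph{Int. Math. Res. Not.} \textbf{2008} (2008), rnn075, arXiv:0805.1980.

\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, \texttt{https://dlmf.nist.gov}.

\bibitem{Piorkowski} Piorkowski M., Riemann--Hilbert theory without local parametrix problems: applications to orthogonal polynomials, arXiv:1910.00564.

\bibitem{T} Trogdon T., On the asymptotics of orthogonal polynomials on multiple intervals with non-analytic weights, \emph{SIGMA} \textbf{22} (2026), 006, 42 pages, arXiv:2412.18656.

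\bibitem{Widom} Widom H., Extremal polynomials associated with a system of curves in the complex plane, \emph{Adv. Math.} \textbf{3} (1969), 127--232.

\bibitem{Yattselev} Yattselev M.L., On smooth perturbations of Chebysh\"ev polynomials and $\bar\partial$-Riemann--Hilbert method, \emph{Canad. Math. Bull.} \textbf{66} (2023), 142--155, arXiv:2202.10374.

\end{thebibliography}
\end{document}
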